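\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\loc}{{\rm inv}}
\newcommand{\rec}{{\rm rec}}
\newcommand{\res}{{\rm res}}
\newcommand{\cor}{{\rm cor}}
\newcommand{\lcm}{{\rm lcm}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\GEN}[1]{\langle #1 \rangle}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[A complete description of the Schur group]{A complete description of the Schur group of an abelian number field}
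\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Schur group of every abelian number field $K$, by giving necessary and sufficient conditions on the local invariants of a Brauer class for it to contain a Schur algebra. Besides uniform distribution, the conditions are a bound at each prime outside the conductor, a finite linear system at the remaining primes, and at most one reciprocity law, which concerns only the $2$-part. We characterize the fields for which this law is present. The maximum local indices, studied by Janusz, by Pendergrass and by Herman, Olteanu and del R\'{\i}o, are obtained as a corollary.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Let $K$ be an abelian number field. A central simple $K$-algebra is a {\em Schur algebra} if it is a quotient of the group algebra $KH$ of some finite group $H$. The classes of these algebras form the {\em Schur group} $S(K)$, a subgroup of the Brauer group $\Br(K)$. The Brauer--Witt Theorem \cite{Yam} identifies $S(K)$ with the set of classes of {\em cyclotomic algebras}, that is, of crossed products over cyclotomic extensions of $K$ whose factor sets consist of roots of unity.

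Benard and Schacher \cite{BS} proved that the $p$-primary part $S(K)_p$ is killed by the number of $p$-power roots of unity in $K$. They also proved that the invariant of a class $A\in S(K)$ at one place over a rational prime $r$ determines its invariants at all places over $r$. These invariants therefore have a common order $m_r(A)$, the {\em $r$-local index}. The maximum of $m_r(A)$ on $S(K)_p$, for odd $r$, is the subject of the main theorem of Herman, Olteanu and del R\'{\i}o \cite[Theorem 13]{HOR1}, which completes work of Janusz \cite{Jan2} and Pendergrass \cite{Pen1}. These maxima do not tell which invariants can occur together at different primes, so they do not determine $S(K)$.

The purpose of this article is to determine $S(K)$ itself, with no hypothesis on $K$. This had been done for special families, such as real quadratic fields \cite{Yam}, cyclotomic fields \cite{Jan3}, and fields over which a cyclotomic field is cyclic \cite{Pen2,Pen3}. For general $K$, generators were given in \cite{Jan1,Pen2}. The closest result that we know is Janusz's Decomposition Theorem \cite{Jan2}. To state it, write $S(K,\Pi)$ for the group of classes in $S(K)$ which split outside a set $\Pi$ of places of $\Q$. Let $m$ be the least even positive integer with $K\subseteq\Q(\zeta_m)$, and let $T$ be the set of its prime divisors. Then for odd $p$
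\begin{equation}\label{Dec}
S(K)_p=S(K,T\cup\{\infty\})_p\oplus\bigoplus_{q\notin T}S(K,q)_p .
\end{equation}
Janusz also found a field for which this fails when $p=2$; see the account in \cite[Sections 3 and 4]{HOR2}.

Our main result (Theorem~\ref{Main}) decides whether a given Brauer class lies in $S(K)_p$ by a computation in one finite abelian group attached to $K$ and $p$. For odd $p$ it recovers (\ref{Dec}) and makes the first summand explicit. Its main novelty is for $p=2$. For fields of even degree, we prove that the whole obstruction to (\ref{Dec}) is a single reciprocity law, which we write down, and we characterize the fields that have one. This law need not follow from Hasse's sum formula. For example, the quaternion algebra ramified exactly at the two primes over $3$ represents a class in $S(K)$ for $K=\Q(\sqrt5,\sqrt{41})$, but not for $K=\Q(\sqrt5,\sqrt{29})$. The theorem gives the maximum local index at every prime, including $2$ (Corollary~\ref{MaxInd}). We also show that the linear relations among the invariants at ramified primes can be essentially arbitrary (Proposition~\ref{Univ}).

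The use of skew pairings and of auxiliary primes comes from \cite{Jan2} and \cite{HOR1}. We depart from these papers in two ways. First, we work over the maximal cyclotomic extension, where factor sets can be taken with values in $K$. The action on the coefficients is then trivial, and the case $\zeta_4\notin K$ needs no separate factor set calculations. Second, we compute the group of all linear relations among the local invariants and recover $S(K)_p$ by duality.

We close this section with some conventions. Brauer groups are written additively, $|g|$ is the order of $g$, and $\zeta_d$ is a primitive $d$-th root of unity. Characters, pairings and cohomology are continuous. We fix a prime $p$ with $\zeta_p\in K$. We let $W=\GEN{\zeta}$ be the group of roots of unity of $p$-power order in $K$, and put $n=|W|$. Finally,
$$\Gamma=\Gal(\Q^{\rm ab}/K)\ \subseteq\ \Gal(\Q^{\rm ab}/\Q)=\prod_r\Z_r^*,$$
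and $g_r$ denotes the $r$-component of an element $g$ of this product. Each $\Z_r^*$ is regarded as a subgroup of the product.

\section{Factor set calculations}

In this section we find generators for $S(K)_p$.

\begin{lemma}\label{Triv}
$S(K)_p$ is the image of $H^2(\Gamma,W)\to\Br(K)$.
\end{lemma}

\begin{proof}
Let $\mu$ be the group of all roots of unity of $p$-power order. By the Brauer--Witt Theorem, $S(K)_p$ is the image of $H^2(\Gamma,\mu)$. Choose $g\in\Gamma$ moving $\zeta_{pn}$, so that $g_p-1$ generates $n\Z_p$. Conjugation by $g$ on $\Gamma$, combined with the action of $g$ on $\mu$, induces the identity on $H^2(\Gamma,\mu)$ \cite[Chapter VII]{Ser}. As $\Gamma$ is abelian, this map is multiplication by $g_p$. Thus $n$ kills $H^2(\Gamma,\mu)$. The exact sequence $1\to W\to\mu\xrightarrow{n}\mu\to1$ now shows that $H^2(\Gamma,W)\to H^2(\Gamma,\mu)$ is onto.
\end{proof}

For a character $\chi:\Gamma\to\Q/\Z$ and $z\in K^*$, let $(\chi,z)$ be the class of the corresponding cyclic algebra. It is additive in each argument. The classes $(\chi,\zeta)$ form a subgroup of $S(K)_p$, which we denote by $CC$.

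A {\em skew pairing} on an abelian group is an alternating bilinear map with values in $\frac1n\Z/\Z$. Let $d$ divide $n$ and let $\chi,\psi\in\Hom(\Gamma,\Z/d)$. By Kummer theory there is $z_\psi\in K^*$ such that $g(z_\psi^{1/d})=\zeta^{\psi(g)n/d}z_\psi^{1/d}$ for all $g\in\Gamma$. We define a {\em symbol} and a skew pairing on $\Gamma$ by
$$\{\chi,\psi\}=(\tfrac1d\chi,z_\psi),\qquad
(\chi\wedge\psi)(g,h)=\tfrac1d\big(\chi(g)\psi(h)-\chi(h)\psi(g)\big).$$
Up to sign, $\{\chi,\psi\}$ is the class of the bilinear factor set $(g,h)\mapsto\zeta^{\chi(g)\psi(h)n/d}$ \cite[Chapter XIV, \S2]{Ser}. In particular it belongs to $S(K)_p$.

\begin{proposition}\label{Gens}
Every skew pairing on $\Gamma$ is a finite sum of pairings $\chi\wedge\psi$. The group $S(K)_p$ is generated by $CC$ and the symbols.
\end{proposition}

\begin{proof}
A skew pairing $\Psi$ factors through a finite quotient $\GEN{h_1}\times\dots\times\GEN{h_s}$ of $\Gamma$. The value $\Psi(h_i,h_j)$ is killed by $d=\gcd(n,|h_i|,|h_j|)$. So $\Psi$ is a sum, over $i<j$, of multiples of $\chi_i\wedge\chi_j$, where $\chi_i$ and $\chi_j$ are the coordinate maps reduced modulo $d$.

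Let $\alpha$ be a factor set on a finite quotient $H$ of $\Gamma$ with values in $W$. The action on $W$ is trivial, so $\alpha_{g,h}\alpha_{h,g}^{-1}$ is alternating and bilinear. By the first paragraph, after dividing $\alpha$ by bilinear factor sets as above we may assume that $\alpha$ is symmetric. It then defines an abelian extension of $H$ by $W$. The class of such an extension is a sum of classes inflated from the factors of a cyclic decomposition of $H$. Each of these gives an algebra $(\chi,\zeta^j)$. The result follows from Lemma~\ref{Triv}.
\end{proof}

\section{Local invariant computations}

For every place $r$ of $\Q$ we fix a place of $K$ over $r$. We write $K_r$ for the completion, $\loc_r$ for the local invariant and $\rec_r:K_r^*\to\Gamma$ for the local Artin map. We recall from \cite[Chapter XIV]{Ser} that
$$\loc_r(\chi,z)=\chi(\rec_r(z)).$$
If $r$ is finite and $N_{K_r/\Q_r}(z)=r^ju$ with $u\in\Z_r^*$, then $\rec_r(z)$ has $r$-component $u^{-1}$, and all its other components are $r^j$.

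Let $\UU$ be the group of classes $A\in\Br(K)$ with $nA=0$ which are {\em uniformly distributed}. This means that $\loc_v(A)=b\,\loc_{\tau v}(A)$ for every place $v$ of $K$ and every $\tau\in\Gal(K/\Q)$, where $\tau(\zeta)=\zeta^b$. By \cite{BS}, $S(K)_p\subseteq\UU$. By the Hasse--Brauer--Noether--Albert Theorem, the map
$$x:\UU\longrightarrow X=\bigoplus_{r\le\infty}\tfrac1n\Z/\Z,\qquad x(A)=(\loc_rA)_r,$$
is injective. So our task is to compute $x(S(K)_p)$.

\begin{notation}\label{NotLoc}
For finite $r$, let $w_r$ be the order of the root of unity $N_{K_r/\Q_r}(\zeta)$. Let $w_\infty$ be $2$ if $K$ is real and $1$ otherwise. We define a positive integer $f_r$ and elements $\theta_r,\phi_r\in\Gamma$ as follows.
\begin{itemize}
\item[(a)] Suppose that $r\neq p,\infty$. Then $f_r$ is the residue degree of $K_r/\Q_r$. Choose a root of unity $\omega\in K_r$ of order $r^{f_r}-1$ with $\omega^{(r^{f_r}-1)/n}=\zeta$, and a prime element $\varpi$ of $K_r$. Put $\theta_r=\rec_r(\omega)$ and $\phi_r=\rec_r(\varpi)$.
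\item[(b)] Suppose that $r=p=2$ and $\zeta_4\notin K_2$. Then $f_2$ is the residue degree of $K_2(\zeta_4)/\Q_2$. We let $\theta_2$ be a topological generator of the inertia group $\Gamma\cap(1+4\Z_2)$ of $\Q^{\rm ab}/K(\zeta_4)$ at $2$. We let $\phi_2$ be the image of a prime element of $K_2(\zeta_4)$ under the Artin map of that field.
\item[(c)] In the remaining cases $f_r=1$ and $\theta_r=\phi_r=1$.
\end{itemize}
\end{notation}

In cases (a) and (b), $\theta_r\in\Z_r^*$, and $\phi_r$ has component $r^{f_r}$ at every prime other than $r$. In case (a), any element of $\Gamma$ with the latter property can serve as $\phi_r$. All the $w_r$ divide $n$.

\begin{lemma}\label{Cyc}
If $[K:\Q]$ is even then $x(CC)=\bigoplus_{r\le\infty}\frac1{w_r}\Z/\Z$.
\end{lemma}

\begin{proof}
For finite $r$, the element $\rec_r(\zeta)$ lies in $\Z_r^*$ and has order $w_r$. This gives the inclusion $\subseteq$. Let $\chi$ be a character of $\Z_r^*$ which is faithful on $\GEN{\rec_r(\zeta)}$, and view it on $\Gamma$ by projection. The invariant of $(\chi,\zeta)$ has order $w_r$ at $r$ and vanishes at the other finite primes. This finishes the proof unless $K$ is real.

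If $K$ is real then $\zeta=-1$. Since $[K:\Q]$ is even, there is a prime $q\notin T$ with $f_q$ even, and so with $w_q=1$. For an odd character $\chi$ of $\Z_q^*$, the class $(\chi,-1)$ has invariant $\frac12$ at $\infty$ and $0$ at every finite prime. The inclusion $\supseteq$ follows.
\end{proof}

The next lemma gives one formula for all places. In case (a) it is a form of the classical tame formula (compare \cite[Theorem 1]{Jan2}). In case (b) we use corestriction, a tool applied to local Schur groups by Riehm \cite{Rie}.

\begin{lemma}\label{Loc}
For every symbol $\{\chi,\psi\}$ and every place $r$ of $\Q$,
$$\loc_r\{\chi,\psi\}\equiv(\chi\wedge\psi)(\theta_r,\phi_r)\mod \tfrac1{w_r}\Z/\Z .$$
\end{lemma}

\begin{proof}
We follow the cases of Notation~\ref{NotLoc}.

(a). Let $\GEN{\ ,\ }$ be the Hilbert symbol of order $d$ of $K_r$, with values in $\Z/d$, normalized so that $\psi(\rec_r(z))=\GEN{z,z_\psi}$. It is bilinear and antisymmetric, it vanishes on pairs of units, and $\GEN{\varpi,-\varpi}=0$. Our choice of $\omega$ gives $\GEN{\pm\varpi,\omega}=1$. Write $z_\psi=(-\varpi)^i\omega^j$ modulo $d$-th powers in $K_r^*$. Then $\psi(\phi_r)=j$ and $\psi(\theta_r)=-i$. Hence
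$$\loc_r\{\chi,\psi\}=\tfrac1d\chi(\rec_r(z_\psi))=(\chi\wedge\psi)(\theta_r,\phi_r)+\tfrac id\chi(\rec_r(-1)).$$
The last term is zero if $p$ is odd. If $p=2$, it is killed by $w_r$ because $-1\in W$.

(b). Here $n=2$, and we may assume that $d=2$. If $[K_2:\Q_2]$ is odd then $w_2=2$ and there is nothing to prove. So assume that this degree is even. All cohomology groups in this part have coefficients in $\Z/2$, and we identify $\frac12\Z/\Z$ with $\Z/2$.

Write $D_0=\Gal(\Q_2^{\rm ab}/\Q_2)=I\times\Lambda_0$, where $I$ is generated by $-1\in\Z_2^*$ and $\Lambda_0=\Gal(\Q_2^{\rm ab}/\Q_2(\zeta_4))\cong\Z_2\times\widehat\Z$. For every open subgroup $\Lambda$ of $\Lambda_0$ we have $H^2(\Lambda)=\Z/2$. The cup product of two characters of $\Lambda$ is the determinant of their values on a pair of generators of $\Lambda$. Since $\Lambda_0$ has cohomological $2$-dimension $2$, the corestriction $H^2(\Lambda)\to H^2(\Lambda_0)$ is onto, and hence bijective.

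Let $\chi_z$ be the character of $\Q_2(\sqrt z)$. Then $\chi_{-1}$ is the projection onto $I$, while $\chi_2$ and $\chi_5$ are trivial on $I$. By the K\"unneth formula, $H^2(D_0)$ has the basis
$$\chi_{-1}\cup\chi_{-1},\qquad\chi_{-1}\cup\chi_2,\qquad\chi_{-1}\cup\chi_5,\qquad\chi_2\cup\chi_5 .$$
The corresponding quaternion algebras over $\Q_2$ have invariants $1,0,0,1$. Checking on this basis, we obtain
\begin{equation}\label{Dyadic}
\loc_{\Q_2}(\beta)=\res_I(\beta)+\res_{\Lambda_0}(\beta)\in\Z/2\qquad\text{for all }\beta\in H^2(D_0).
\end{equation}

Now let $D=\Gal(\Q_2^{\rm ab}/K_2)$ and $\Lambda=D\cap\Lambda_0$, so that $\Lambda$ is generated by $\theta_2$ and $\phi_2$. Let $\alpha=\chi\cup\psi\in H^2(D)$ and $\beta=\cor_D^{D_0}\alpha$. Corestriction commutes with inflation to the absolute Galois groups and preserves local invariants. Thus $\loc_2\{\chi,\psi\}=\loc_{\Q_2}(\beta)$. We evaluate (\ref{Dyadic}) by the double coset formula \cite[Chapter I, \S5]{NSW}. If $I\subseteq D$ then $\res_I\beta=[D_0:D]\,\res_I\alpha=0$. Otherwise $\res_I\beta$ comes from the cohomology of the trivial group, and again it is zero. Since $\zeta_4\notin K_2$, we have $D\Lambda_0=D_0$. Therefore
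$$\res_{\Lambda_0}\beta=\cor_\Lambda^{\Lambda_0}\res_\Lambda\alpha=\chi(\theta_2)\psi(\phi_2)-\chi(\phi_2)\psi(\theta_2),$$
as required.

(c). The case $r=\infty$ is clear. For $r=p$ we use two known facts \cite[Chapters 4 and 5]{Yam}: the order of $S(K_p)$ divides $p-1$ if $p$ is odd, and $S(K_2)=0$ if $\zeta_4\in K_2$. They show that the invariant is zero.
\end{proof}

Combining Proposition~\ref{Gens} with Lemmas~\ref{Cyc} and~\ref{Loc} gives a first description of the Schur group.

\begin{proposition}\label{Inf}
Let $[K:\Q]$ be even. A family $(x_r)\in X$ belongs to $x(S(K)_p)$ if and only if there is a skew pairing $\Psi$ on $\Gamma$ such that $w_rx_r=w_r\Psi(\theta_r,\phi_r)$ for every $r$. \qed
\end{proposition}

This is not yet a finite criterion. The group $\Gamma$ carries infinitely many skew pairings, and $\Psi$ may involve auxiliary primes at which the algebra splits. In the next section we eliminate these primes.

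\section{Relations among the local invariants}

Until the statement of Theorem~\ref{Main} we assume that $[K:\Q]$ is even. The letter $q$ always denotes a prime outside $T$. Note that $2,p\in T$.

\begin{notation}\label{NotGl}
We put
$$F=\Q(\zeta_{2mn}),\qquad \GG=\Gal(F/\Q),\qquad G=\Gal(F/K),\qquad V=G/G^n.$$
The group $V$ is written additively, and $\ov g$ is the image in $V$ of an element $g$ of $G$ or of $\Gamma$. For $d$ dividing $n$, let $\GG_d=\Gal(F/\Q(\zeta_d))$. Let $\sigma_q\in\GG$ be the automorphism which raises roots of unity to the $q$-th power, and let $d_q=\gcd(n,q-1)$. Then $f_q$ is the order of $\sigma_q$ modulo $G$, and
$$\ov\theta_q=0,\qquad\ov\phi_q=\ov{\sigma_q^{f_q}}.$$
Finally, for $q\notin T$ and $r\in T$ we define
$$b_q=\max\{w_q,\ |\ov\phi_q+d_qV|\},\qquad c_r=\max\{w_r,\ |f_r\ov\theta_r|\},$$
where the first order is taken in $V/d_qV$.
\end{notation}

We have $\Gamma=\Gamma_T\times\prod_q\Z_q^*$ with $\Gamma_T\subseteq\prod_{r\in T}\Z_r^*$. The kernel of $\Gamma_T\to G$ is $\prod_{r\in T}(1+2mn\Z_r)$. It consists of $n$-th powers of elements of $\prod_{r\in T}(1+2m\Z_r)\subseteq\Gamma_T$. Hence
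\begin{equation}\label{Split}
\Gamma/\Gamma^n=V\times\prod_q\Z_q^*/(\Z_q^*)^n .
\end{equation}
Since $K_q/\Q_q$ is unramified, $\theta_q$ generates the factor indexed by $q$, which has order $d_q$. Let $\ell_q:\Z_q^*\to\Z/d_q$ be the homomorphism with $\ell_q(\theta_q)=1$. Computing the norm of $\zeta$ gives
$$w_q=n/\gcd(n,1+q+\dots+q^{f_q-1}).$$
As $q\equiv1\bmod d_q$, it follows that
\begin{equation}\label{wf}
d_q\ \text{ divides }\ w_qf_q .
\end{equation}
If $p=2$, then $1+q+\dots+q^{f_q-1}$ is divisible by the $2$-part of $f_q$, and the two numbers have the same $2$-part when $q\equiv1\bmod4$. So for $p=2$,
\begin{equation}\label{wf2}
w_qf_q\ \text{ divides }\ \lcm(n,f_q),\ \text{ with equality if }\ q\equiv1\bmod\min\{4,n\}.
\end{equation}

The dual of the discrete group $X$ is $\prod_{r\le\infty}\Z/n$, under the pairing $\sum_rk_rx_r$. Let $R$ be the annihilator of $x(S(K)_p)$, so that $x(S(K)_p)$ is the annihilator of $R$. For any family of integers $(k_r)$ and any $r\in T$ we write
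$$y_r=k_rf_r\ov\theta_r\in V.$$

\begin{lemma}\label{Rel}
A family $k=(k_r)_{r\le\infty}$ belongs to $R$ if and only if the following hold.
\begin{itemize}
\item[(R1)] $w_r$ divides $k_r$ for every $r$.
\item[(R2)] $\sum_{r\in T}k_r\,\ov\theta_r\wedge\ov\phi_r=0$ in $\bigwedge^2V$.
\item[(R3)] $k_q\ov\phi_q\equiv\sum_{r\in T}\ell_q(r)y_r\bmod d_qV$ for every $q\notin T$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition~\ref{Inf}, $k\in R$ if and only if (R1) holds and the sum $\sum_rk_r\Psi(\theta_r,\phi_r)$ vanishes for every skew pairing $\Psi$ on $\Gamma$. Assume (R1). By (\ref{Split}), it is enough to test three kinds of pairings.

The pairings inflated from $V$ give (R2).

For $\Psi=\ell_q\wedge\psi$ with $\psi\in\Hom(V,\Z/d_q)$, only $q$ and the primes in $T$ contribute. The sum is
$$\tfrac1{d_q}\,\psi\Big(k_q\ov\phi_q-\sum_{r\in T}\ell_q(r)y_r\Big),$$
and these pairings give (R3).

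Finally let $\Psi=\ell_q\wedge\ell_{q'}$, where $q\ne q'$ and both maps are reduced modulo $d=\gcd(d_q,d_{q'})$. The sum is $\frac1d\big(k_qf_q\ell_{q'}(q)-k_{q'}f_{q'}\ell_q(q')\big)$, which is zero by (R1) and (\ref{wf}).
\end{proof}

\begin{lemma}\label{Kum}
If $k\in R$ then $2y_r=0$ for every $r\in T$. In particular, if $p$ is odd then $y_r=0$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the subgroup of $\Q^*$ generated by $T$, and let $v_r$ be the $r$-adic valuation. Suppose that $t\in\Delta$ is an $n$-th power in $F$. Since $\zeta\in F$, the positive real root $t^{1/n}$ lies in $F$. It therefore generates a real Galois extension of $\Q$, and its conjugates lie in $\{\pm t^{1/n}\}$. So $t^{2/n}\in\Q$, and $n$ divides $2v_r(t)$.

By Kummer theory there is then $\tau\in\Gal(F(\Delta^{1/n})/F)$ with
$$\tau(t^{1/n})=\zeta^{2v_r(t)}t^{1/n}\qquad\text{for all }t\in\Delta.$$
By Chebotarev's Theorem, $\tau$ is a Frobenius automorphism of $F(\Delta^{1/n})/\Q$ at some $q\notin T$. For this prime $\sigma_q=1$, $d_q=n$ and $\ov\phi_q=0$. Moreover there is a unit $\epsilon$ modulo $n$ such that $\ell_q(t)=2\epsilon v_r(t)$ for all $t\in\Delta$. Now (R3) reads $0=2\epsilon y_r$.
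\end{proof}

It remains to study the relations with some $y_r\ne0$, so let $p=2$. The field $F$ contains $\sqrt r$ for every $r\in T$. If all $2y_r=0$, we obtain a homomorphism
$$y:\GG\to V,\qquad y(g)=\sum_{r\in T,\ g(\sqrt r)=-\sqrt r}y_r .$$
The number $\ell_q(r)$ is odd exactly when $r$ is not a square modulo $q$. So (R3) becomes
\begin{equation}\label{R3}
k_q\ov\phi_q\equiv y(\sigma_q)\mod d_qV.
\end{equation}

\begin{definition}\label{Exc}
Let $p=2$. A family of integers $(k_r)_{r\in T}$ is {\em exceptional} if it satisfies the following conditions.
\begin{itemize}
\item[(E1)] $w_r$ divides $k_r$ for all $r\in T$, and $\sum_{r\in T}k_r\,\ov\theta_r\wedge\ov\phi_r=0$.
\item[(E2)] $2y_r=0$ for all $r\in T$, and some $y_r$ is nonzero.
\item[(E3)] For every divisor $d$ of $n$ with $d\ge\min\{4,n\}$, there is a multiple $\lambda_d$ of $n$ such that, for all $g\in\GG_d$,
$$g^{\lambda_d}\in G\qquad\text{and}\qquad y(g)\equiv\ov{g^{\lambda_d}}\mod dV.$$
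\end{itemize}
A field $K$ of even degree is {\em exceptional} if it has an exceptional family.
\end{definition}

This is a finite condition, since only the residues of the $k_r$ modulo $n$ matter and $\GG$ is finite. The next proposition shows in addition that the $y_r$ are known in advance. For $r\in T$, let $u_r\in\GG$ be the image of a non-square of $\Z_r^*$ if $r$ is odd, and of $5\in\Z_2^*$ if $r=2$.

\begin{proposition}\label{Uniq}
Let $p=2$.
\begin{enumerate}
\item A family $(k_r)_{r\in T}$ with some $y_r\neq0$ extends to an element of $R$ if and only if it is exceptional.
\item All exceptional families have the same $y_r$. Namely, the exponent of $\GG_n/G^n$ is an even number $2\lambda$, and $y_r=\ov{u_r^\lambda}$ for every $r\in T$, except that $y_2=0$ if $n\ge4$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). Suppose that the family extends to $k\in R$. Then (E1) and (E2) follow from Lemmas~\ref{Rel} and~\ref{Kum}. Let $d$ be as in (E3), and put $H=\GG_d/G^d$. This group contains $G/G^d=V/dV$. Since $y$ kills squares, it induces an endomorphism $\eta$ of $H$.

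Given $g\in\GG_d$, Dirichlet's Theorem provides $q$ with $\sigma_q=g$. Then $d$ divides $d_q$, and $n$ divides $k_qf_q$ by (R1) and (\ref{wf2}). By (\ref{R3}), $\eta(gG^d)=(gG^d)^{k_qf_q}$. So $\eta$ sends every element of $H$ to a power of itself, with exponent divisible by $n$.

Let $h\in H$ have maximal order. Write $H=\GEN h\times H'$ and $\eta(h)=h^{\lambda_d}$, with $n$ dividing $\lambda_d$. For $h'\in H'$ we have $\eta(h')\in H'$ and $\eta(hh')=(hh')^j$ for some $j$. Comparing components gives $j\equiv\lambda_d\bmod|h|$ and $\eta(h')=h'^j=h'^{\lambda_d}$. Thus $\eta$ is the $\lambda_d$-th power map. Its image lies in $G/G^d$, which proves (E3).

Conversely, let the family be exceptional. Given $q$, put $d=\max\{d_q,\min\{4,n\}\}$. Let $g=\sigma_q$ if $d=d_q$. Otherwise $d=4$ and $q\equiv3\bmod4$, and we let $g$ be the product of $\sigma_q$ and complex conjugation. In both cases $g\in\GG_d$. We have $y(g)=y(\sigma_q)$ because the $\sqrt r$ are real, and $g^{\lambda_d}=\sigma_q^{\lambda_d}$ because $\lambda_d$ is even. By (E3), $f_q$ divides $\lambda_d$, and $k_q=\lambda_d/f_q$ satisfies (\ref{R3}). By (\ref{wf2}), $w_q$ divides $k_q$. Taking $k_\infty=0$, we obtain an element of $R$.

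(2). The automorphism $u_r$ changes the sign of $\sqrt r$ and fixes the square roots of the other primes in $T$. Hence $y_r=y(u_r)$. Moreover $u_r\in\GG_n$ if $r$ is odd or $n=2$. If $n\ge4$ then $\theta_2=1$, and so $y_2=0$. By (E2) and (E3), the $\lambda_n$-th power map of $\GG_n/G^n$ is therefore nontrivial, while the $2\lambda_n$-th power map is trivial. So the exponent of this group is even, say $2\lambda$, and $\lambda_n\equiv\lambda\bmod2\lambda$. The claim follows.
\end{proof}

For an exceptional field we define
$$\QQ=\{q\notin T:\ y(\sigma_q)\notin d_qV\}.$$
This set depends only on $K$, and membership in it depends only on $q$ modulo $2mn$. It is infinite: if $y_r\ne0$, it contains every $q$ with $\sigma_q=u_r$.

We can now determine the Schur group. Recall that $S(K)$ is the direct sum of the groups $S(K)_p$ with $\zeta_p\in K$.

\begin{theorem}\label{Main}
Let $K$ be an abelian number field and $p$ a prime with $\zeta_p\in K$. Use Notations~\ref{NotLoc} and~\ref{NotGl}.
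\begin{enumerate}
\item If $[K:\Q]$ is odd then $p=2$ and $S(K)_2=\UU$.
\item Let $[K:\Q]$ be even. A class $A\in\Br(K)$ belongs to $S(K)_p$ if and only if $A\in\UU$ and its invariants $x_r=\loc_rA$ satisfy the following conditions.
\begin{itemize}
\item[(S1)] $b_qx_q=0$ for every prime $q\notin T$.
\item[(S2)] There is a skew pairing $\Psi$ on the finite group $V$ such that
$$c_rx_r=c_r\Psi(\ov\theta_r,\ov\phi_r)\qquad\text{for every }r\in T.$$
\item[(S3)] If $p=2$ and $K$ is exceptional, and $(k_r)_{r\in T}$ is any one exceptional family, then
$$\sum_{r\in T}k_rx_r=\tfrac12\,\#\{q\in\QQ:\ |x_q|=b_q\}\qquad\text{in }\Q/\Z .$$
\end{itemize}
Moreover, every $(x_r)\in X$ which satisfies these conditions and $w_\infty x_\infty=0$ comes from a unique class in $S(K)_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). This case is well known, and we include the short argument. The field $K$ is real, so $n=2$. Over each $r$ lie an odd number of places, all of odd local degree. By Hasse's sum formula, a class in $\UU$ has nonzero invariants over an even number of places of $\Q$. If $\chi$ is an odd character of $\Z_r^*$, then $(\chi,-1)$ has nonzero invariants exactly over $r$ and $\infty$. These classes lie in $S(K)_2$ and generate $\UU$.

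(2). Let $X^*$ be the subgroup of $X$ defined by (S1), (S2) and $w_\infty x_\infty=0$. Let $R_0$ be the group of those $k\in R$ for which $y_r=0$ for all $r\in T$. By Lemma~\ref{Rel}, $k\in R_0$ if and only if (R2) holds and
$$w_\infty\mid k_\infty,\qquad b_q\mid k_q\ \ (q\notin T),\qquad c_r\mid k_r\ \ (r\in T).$$
This says that $R_0$ is the annihilator of $X^*$. Hence $X^*$ is the annihilator of $R_0$.

If $p$ is odd, or if $p=2$ and $K$ is not exceptional, then $R=R_0$ by Lemma~\ref{Kum} and Proposition~\ref{Uniq}(1). In this case $x(S(K)_p)=X^*$.

Now let $p=2$ and let $K$ be exceptional. Extend the given exceptional family to $k\in R$. By Proposition~\ref{Uniq}, $R=R_0\cup(k+R_0)$. Therefore $x(S(K)_2)$ consists of the elements of $X^*$ with $\sum_rk_rx_r=0$. We evaluate this sum on $X^*$. The term at $\infty$ vanishes by (R1). If $q\notin\QQ$, then (R1) and (\ref{R3}) show that $b_q$ divides $k_q$, so $k_qx_q=0$. If $q\in\QQ$, then they show, together with $2y=0$, that $b_q$ divides $2k_q$ but not $k_q$. So $b_q\ge2$, and $k_qx_q$ is $\frac12$ if $|x_q|=b_q$ and $0$ otherwise. Thus the equation $\sum_rk_rx_r=0$ is (S3).

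In all cases we have identified $x(S(K)_p)$. Since $S(K)_p\subseteq\UU$ and $x$ is injective on $\UU$, the theorem follows.
\end{proof}

\begin{corollary}\label{MaxInd}
Let $[K:\Q]$ be even and $\zeta_p\in K$. For every finite set of places $\Pi$, the groups $x(S(K)_p)$ and $X^*$ have the same projection to $\bigoplus_{r\in\Pi}\frac1n\Z/\Z$. In particular, for every prime $r$,
$$\max\{m_r(A):A\in S(K)_p\}=
\begin{cases}
b_r,&\text{if } r\notin T,\\
\max\{w_r,\ |f_r\ov\theta_r|,\ |\ov\theta_r\wedge\ov\phi_r|\},&\text{if } r\in T.
\end{cases}$$
\end{corollary}

\begin{proof}
In the exceptional case $2k\in R_0$, so the two sides of (S3) differ by $0$ or $\frac12$ on $X^*$. If they differ, choose $q\in\QQ\setminus\Pi$ with $x_q=0$ and replace $x_q$ by $1/b_q$. This proves the first statement. The formula follows because the values $\Psi(\ov\theta_r,\ov\phi_r)$ form a cyclic group of order $|\ov\theta_r\wedge\ov\phi_r|$.
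\end{proof}

For odd degree the maximum is $2$ at every prime, by the proof of Theorem~\ref{Main}(1).

\begin{corollary}\label{DecCor}
Let $[K:\Q]$ be even and $\zeta_p\in K$. For $q\notin T$, the group $S(K,q)_p$ is cyclic. Its order is $b_q/2$ if $p=2$, $K$ is exceptional and $q\in\QQ$, and it is $b_q$ otherwise. The decomposition {\rm(\ref{Dec})} fails if and only if $p=2$ and $K$ is exceptional.
\end{corollary}

\begin{proof}
The orders are read off from Theorem~\ref{Main}. When (S3) is absent, (\ref{Dec}) is clear from the theorem. When it is present and $q\in\QQ$, the $q$-local index $b_q$ occurs in $S(K)_2$ by Corollary~\ref{MaxInd}. It does not occur in the right-hand side of (\ref{Dec}).
\end{proof}

\begin{remark}
Let $E$ be any number field and $K=E\cap\Q^{\rm ab}$. Then $\Gal(E\Q^{\rm ab}/E)=\Gamma$, so the Brauer--Witt Theorem gives the known equality $S(E)=E\otimes_KS(K)$. Hence Theorem~\ref{Main} also lists the invariants of all classes in $S(E)$: one multiplies the invariants over $K$ by the local degrees of $E/K$.
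\end{remark}

\begin{remark}
Corollary~\ref{MaxInd} differs in one respect from \cite[Theorem 13(2)]{HOR1}, as worded in the arXiv version. There the order of $\theta^f$ is taken modulo $n$-th powers of a subgroup $C$ of the Galois group, and this can be too large. Take $K=\Q(\sqrt{-5})$ and $r=5$. Then $\theta_5=-1\in\Z_5^*$ is the square of the element of $\Gamma$ with $2$-component $-1$, $5$-component $\sqrt{-1}$ and all other components $1$. So $\ov\theta_5=0$. As $w_5=1$, every Schur algebra over $K$ splits at $5$. However, $C$ has order $2$ and is generated by $\theta$, so the formula in \cite{HOR1} gives the index $2$.
\end{remark}

\section{Examples}

We first show that being exceptional is a genuinely arithmetic property. Below, $(r/r')_4=\pm1$ is the quartic character of a quadratic residue $r$ modulo a prime $r'\equiv1\bmod4$.

\begin{example}\label{Multi}
Let $K=\Q(\sqrt{r_1},\dots,\sqrt{r_t})$, where $t\geq2$ and the $r_i\equiv1\bmod4$ are distinct primes, each a square modulo the others. We claim the following.

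{\em If $(r_i/r_j)_4\ne(r_j/r_i)_4$ for some $i\neq j$, then $S(K)=\UU$. Otherwise a class $A\in\UU$ lies in $S(K)$ if and only if $m_r(A)=2$ for an even number of the primes $r$ that do not split completely in $K$.}

Here $n=2$, and $V$ has a basis consisting of the image of $-1\in\Z_2^*$, of $\ov\theta_2$, and of the $\ov\theta_{r_i}$. Let $\delta_i$ be $1$ if $r_i\equiv5\bmod8$ and $0$ otherwise, and write $(r_i/r_j)_4=(-1)^{a_{ij}}$. We have $f_{r_i}=w_{r_i}=1$, and we may take
$$\ov\phi_{r_i}=\delta_i\ov\theta_2+\sum_{j\ne i}a_{ij}\ov\theta_{r_j}.$$
If all $\delta_i$ are $0$, then $f_2=1$ and $w_2=2$. Otherwise $f_2=2$, $w_2=1$, and we may take $\ov\phi_2=\sum_i\delta_i\ov\theta_{r_i}$. So $c_{r_i}=2$, and either $c_2=2$ or $\ov\theta_2\wedge\ov\phi_2\neq0$. Thus (S2) always holds. So does (S1): either $f_q=1$ and $w_q=2$, or $q^2$ is not a fourth power modulo some $r_i$ and $\ov\phi_q\ne0$.

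The group $\GG/G^2$ has exponent $4$. By Proposition~\ref{Uniq}(2), an exceptional family must have all $k_{r_i}$ odd and $k_2f_2$ even. For such a family $y(g)=\ov{g^2}$, so (E2) and (E3) hold, and $w_2$ divides $k_2$. The sum in (E1) is
$$\sum_{i<j}(a_{ij}+a_{ji})\,\ov\theta_{r_i}\wedge\ov\theta_{r_j}+(1+k_2)\sum_i\delta_i\,\ov\theta_{r_i}\wedge\ov\theta_2 .$$
So $K$ is exceptional if and only if $a_{ij}=a_{ji}$ for all $i\ne j$. In that case $k_2\equiv f_2-1\bmod2$ and $\QQ=\{q:f_q=2\}$, and (S3) is the parity condition in the claim.

Every place of $\Q$ has an even number of places of $K$ over it, so this condition does not follow from Hasse's sum formula. Finally, $(5/29)_4=(29/5)_4=-1$, whereas $(5/41)_4=-1$ and $(41/5)_4=1$. This gives the example in the introduction.
\end{example}

\begin{example}
Exceptional fields also exist for every $n=2^a\ge4$. Take a prime $r\equiv1+2n\bmod4n$. Let $K$ be generated by $\zeta_n$ and the subfield of degree $n$ of $\Q(\zeta_r)$. Then $V\cong\Z/n\oplus\Z/2$, the second summand is generated by $\ov\theta_r$, and $f_r=w_r=1$. We may take $\ov\phi_r\in2V$, so $\ov\theta_r\wedge\ov\phi_r=0$. The family $k_r=1$, $k_2=0$ is exceptional with $\lambda_d=n$. Indeed, let $g\in\GG_d$ with $d\ge4$. The $2$-component of $g^n$ lies in $G^d$. Its $r$-component has image $\ov\theta_r$ if $g$ moves $\sqrt r$, and image $0$ otherwise. For this field the $r$-local index $2$ occurs in $S(K)_2$, but $S(K,r)_2=0$.
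\end{example}

Our last result shows that the linear system (S2) cannot be replaced by conditions that each involve a bounded number of primes. It also shows how little the maximum local indices say about $S(K)$.

\begin{proposition}\label{Univ}
Let $n>1$ be a power of a prime $p$. Let $H$ be a subgroup of $(\frac1n\Z/\Z)^t$ which projects onto each factor. Then there are an abelian number field $K$ with exactly $n$ roots of unity of $p$-power order, and places of $K$ over distinct primes $r_1,\dots,r_t$, such that
$$\{(\loc_{r_1}A,\dots,\loc_{r_t}A):A\in S(K)_p\}=H.$$
\end{proposition}

\begin{proof}
Let $L\subseteq(\Z/n)^t$ be the annihilator of $H$. By hypothesis, no element of $L$ has exactly one nonzero coordinate. Choose a prime $\ell\equiv1\bmod n^3$ and a primitive root $s$ modulo $\ell$. Choose distinct primes $r_i$ with $r_i\equiv1\bmod n^2$ and $r_i\equiv s\bmod\ell$. Fix $\zeta=\zeta_n$ and embeddings $\Q(\zeta)\to\Q_{r_i}$. Let $\xi_i\in\Z_{r_i}^*$ be a root of unity of order $r_i-1$ with $\xi_i^{(r_i-1)/n}=\zeta^{-1}$. Let $\log_i:\Z_{r_i}^*\to\Z/n$ be the homomorphism sending $\xi_i$ to $1$. Define $K$ as the fixed field of
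$$\Gamma=\{g:\ g_p\equiv1\bmod n,\quad g_\ell\in(\Z_\ell^*)^{n^2},\quad(\log_ig_{r_i})_i\in L\}.$$
It has even degree and exactly $n$ roots of unity of $p$-power order. We choose its places over the $r_i$ to extend the fixed embeddings.

Since $\Gamma\cap\Z_{r_i}^*=(\Z_{r_i}^*)^n$, the ramification index at $r_i$ is $n$. The condition at $\ell$ shows that $f_{r_i}=n^2$. Hence $w_{r_i}=1$. In Notation~\ref{NotLoc}(a) we can choose $\omega$ with $\omega^{(r_i^{f_{r_i}}-1)/(r_i-1)}=\xi_i^{-1}$, and then $\theta_{r_i}=\xi_i^n$. Take $\phi_{r_i}$ with $r_i$-component $1$. Modulo $\Gamma^n$, it equals $\gamma=s^{n^2}\in\Z_\ell^*$, independently of $i$. The image of $\gamma$ generates a direct factor of order $n$ of $\Gamma/\Gamma^n$, with a complement containing all the $\theta_{r_i}$.

By Proposition~\ref{Inf}, $k\in(\Z/n)^t$ annihilates the group of invariants in the statement if and only if $\Psi(\prod_i\xi_i^{nk_i},\gamma)=0$ for all skew pairings $\Psi$. This is equivalent to $\prod_i\xi_i^{nk_i}\in\Gamma^n$, which clearly holds if $k\in L$. Conversely, suppose that this product is $g^n$ with $g\in\Gamma$. Then $g_{r_i}\xi_i^{-k_i}$ is an $n$-th root of unity. It is an $n$-th power in $\Z_{r_i}^*$, because $n^2$ divides $r_i-1$. Thus $k=(\log_ig_{r_i})_i\in L$. The group of invariants therefore has annihilator $L$, and so it equals $H$.
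\end{proof}

\end{document}
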